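\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amscd}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\N}{{\mathbb N}}
\DeclareMathOperator{\lsin}{sl}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}

\title{Smooth simplices in singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that smooth simplices need not compute the homology or homotopy groups of an algebraic variety. There is a real affine variety $X$ with a smooth map $S^2\to X$ that is homotopic, but not smoothly homotopic, to a constant, and there is a complex affine variety with such a map from $S^4$. Thus the smoothing theorems of Whitney and Eilenberg do not extend to singular varieties. Real analytic simplices, by contrast, give the correct homotopy type of every locally closed subanalytic set.
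\end{abstract}

\maketitle

\section{Introduction}

\noindent
Eilenberg proved in 1947 that the homology of a manifold can be computed with smooth simplices \cite{Eilenberg}. We prove in Sec.\ 2 that this is false for singular algebraic varieties, both real and complex. In Sec.\ 3 we show that it becomes true again if the simplices are required to be real analytic. First we recall the problem and what is known about it.

A map into a subset $Y$ of $\R^N$ is called {\it smooth} if it is $C^\infty$ as a map into $\R^N$. When $Y$ is a submanifold, the following facts go back to Whitney \cite{Whitney} and Eilenberg \cite{Eilenberg}.
\begin{enumerate}
\item[(i)] A continuous map from a manifold to $Y$ is homotopic to a smooth map, and homotopic smooth maps are smoothly homotopic.
\item[(ii)] A singular cycle in $Y$ is homologous to a smooth cycle, and a smooth cycle that bounds is the boundary of a smooth chain.
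\end{enumerate}
Deciding which other spaces behave in this way is the comparison problem of smooth homotopy theory, studied in the setting of diffeological spaces by Christensen and Wu \cite{CW} and by Kihara \cite{Kihara}. Smooth and continuous homotopy agree for a large class of infinite-dimensional manifolds \cite{Kihara}. They can differ for spaces with bad local topology, such as the Hawaiian earring and the irrational tori (see \cite{CW}).

Algebraic varieties can be triangulated, and the known results about them are positive. Subanalytic chains compute their homology (Hardt \cite{Hardt}). They have triangulations of class $C^1$ (Ohmoto and Shiota \cite{OS}), and even of class $C^p$ for any finite $p$ (Paw\l ucki \cite{Pawlucki}). Approximation by differentiable maps with singular targets has been developed by Fernando and Ghiloni \cite{FG}. These results either produce good representatives or concern chains that are subanalytic to begin with. Whether an arbitrary smooth cycle that bounds must bound smoothly has, as far as we know, remained open. We answer this question, and the corresponding one for homotopies, in the negative.

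Our variety maps to a plane. Over each point of a countable set with somewhere dense closure, it has a germ of a smooth section that cannot be deformed to the zero section. These germs can be made so small that infinitely many of them fit on one smooth sphere. A smooth homotopy can destroy such a germ only if its projection to the plane has a critical value at the point in question, and Sard's theorem leaves too few critical values to destroy them all.

Two devices in the construction have been used before. The twist of an elliptic curve by its own function field is Denef's tool for defining the integers in a field of rational functions \cite{Denef}. Polynomial pieces placed on infinitely many small disjoint balls appear in the construction of nonnegative smooth functions that are not sums of squares (see \cite{BBCP}). The proof in Sec.\ 3 adapts Blanc's argument that the homotopy type of a complex scheme is determined by the morphisms into it from smooth schemes \cite{Blanc}.

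\section{Smooth simplices can give the wrong homotopy type}

\noindent
Let $T_n$ be the standard $n$-simplex, and let $sY$ be the singular set of a subset $Y$ of $\R^N$. A simplex $T_n\to Y$ is {\it smooth}, or {\it analytic}, if it extends to a smooth, or real analytic, map from a neighbourhood of $T_n$ to $\R^N$. This defines simplicial sets
$$s^\omega Y\subset s^\infty Y\subset sY.$$
The homotopy and homology groups of a simplicial set are those of its geometric realisation.

We treat the real and complex cases together. Let $\K$ be $\R$ or $\C$, and let $d$ be the real dimension of $\K^2$, so $d=2$ or $d=4$.

The lemniscatic sine is the solution of $(\lsin')^2=1-\lsin^4$ with $\lsin(0)=0$ and $\lsin'(0)=1$. It is an odd elliptic function of degree 2, real on the real axis. Its period lattice $\Lambda$ is generated by $(1\pm i)\varpi$ for a certain $\varpi>0$, its zeros and poles are torsion points of $\C/\Lambda$, and $\lsin(\varpi-\tau)=\lsin(\tau)$.

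Throughout, $j\geq 3$ is an odd integer and $m=j^2$. Since $2\varpi\in\Lambda$, the function $\lsin(j\tau)$ is invariant under $\tau\mapsto\varpi-\tau$. Hence
$$\lsin(j\tau)=R_j(\lsin\tau),$$
where $R_j$ is an odd real rational function of degree $m$ with $R_j(0)=0$. Differentiation gives $1-R_j(w)^4=(1-w^4)(R_j'(w)/j)^2$. Write
$$R_j(u_1/u_2)=A_j(u_1,u_2)/B_j(u_1,u_2),$$
where $A_j$ and $B_j$ are coprime real forms of degree $m$ with $B_j(0,1)=1$. Then $B_j$ is even in $u_1$. As $m$ is odd, $B_j(1,0)=0$, so $A_j(1,0)\neq 0$. There is a real form $C_j$ of degree $2m-2$ such that
$$B_j^4-A_j^4=(u_2^4-u_1^4)\,C_j^2.$$

By a {\it polynomial} we shall mean a complex-valued polynomial function on the real vector space $\K^2$. When $\K=\C$, the variables are thus $u_1,u_2,\bar u_1,\bar u_2$. For $e=1$ or $e=2$, give weight $e$ to $u_1,\bar u_1$ and weight 1 to $u_2,\bar u_2$. The {\it $e$-initial form} of a smooth map defined near $0\in\K^2$ is the nonzero part of lowest weight of its Taylor series. We consider the equation
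\begin{equation}
\label{twist}
B^4-A^4=q\,C^2,\qquad\text{where } q=u_2^{4e}-u_1^4.
\end{equation}
The pair
$$P_{j,e}=\big(A_j(u_1,u_2^e),\,B_j(u_1,u_2^e)\big)$$
has coprime entries of weight $em$ and satisfies (\ref{twist}) with $C=C_j(u_1,u_2^e)$.

\begin{lemma}
\label{finite}
Let $V$ be the vector space of pairs of polynomials of weight at most $em$. There are finitely many linear subspaces $V_0,\dots,V_p$ of $V$, with $V_0=\C P_{j,e}$ and with any two meeting only in $0$, whose union contains every $(A,B)\in V$ that satisfies {\rm (\ref{twist})} for some polynomial $C$.
\end{lemma}

\begin{proof}
Let $(A,B)\neq 0$ be such a pair. Since $q$ is not a square, $B\neq 0$. Set $w=u_1/u_2^e$, $S=A/B$, and $H=u_2^{2e}C/B^2$. Then
$$1-S^4=(1-w^4)H^2.$$
The field of fractions of the polynomials is $\C(w,\xi)$, where $\xi$ stands for the variables other than $u_1$. Let $E$ be the smooth projective curve of genus 1 given by $z^2=1-w^4$. Then $(w,z,\xi)\mapsto(S,zH)$ is a rational map to $E$ from the product of $E$ and an affine space. It must be independent of $\xi$. So $S\in\C(w)$, and we have a morphism $\phi:E\to E$ that commutes with the involution $(w,z)\mapsto(w,-z)$.

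Take a fixed point of the involution as the origin of $E$. The involution is then multiplication by $-1$, so $\phi$ is the sum of a group endomorphism and a point of order at most 2. Also, $\deg\phi=\deg S\leq m$. An elliptic curve has only finitely many endomorphisms of bounded degree, so there are only finitely many possibilities for $S$.

For each of them, take the subspace of $V$ defined by $A=S(w)B$. Distinct $S$ give subspaces that meet only in $0$. The subspace given by $S=R_j$ is $\C P_{j,e}$, because the entries of $P_{j,e}$ are coprime and have weight $em$.
\end{proof}

Next we transfer this discreteness to smooth solutions by rescaling.

\begin{lemma}
\label{stable}
Let $A,B,C$ be smooth $\K$-valued functions of $(u,t)$ that satisfy {\rm (\ref{twist})} on a neighbourhood of $(0,t_0)$ in $\K^2\times[0,1]$. Suppose that the $e$-initial form of $(A,B)(\cdot,t_0)$ is $P_{j,e}$.
\begin{enumerate}
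\item[(a)] For all $t$ near $t_0$, the $e$-initial form of $(A,B)(\cdot,t)$ is a nonzero constant multiple of $P_{j,e}$.
\item[(b)] If $e=1$, then $AB_j-BA_j=O(|u|^{2m+2})$ for $t=t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $n=em$ and $\delta_r(u)=(r^eu_1,ru_2)$ for $0<r\leq 1$. Give $V$ the Euclidean norm on coefficients. Let $P_t\in V$ be the part of weight at most $n$ of the Taylor series of $(A,B)(\cdot,t)$, and set
$$N_{t,r}=\|P_t\circ\delta_r\|,\qquad Q_{t,r}=P_t\circ\delta_r/N_{t,r}.$$
Choose a small compact interval $J$ that is a neighbourhood of $t_0$ in $[0,1]$ and on which the part of $P_t$ of weight $n$ does not vanish. Then $N_{t,r}\geq\kappa r^n$ for $t\in J$, with a constant $\kappa>0$. By Taylor's theorem,
$$(A,B)(\delta_ru,t)/N_{t,r}=Q_{t,r}(u)+O(r)$$
as $r\to 0$, uniformly for $|u|\leq 1$ and $t\in J$.

We claim that if $Q_{t,r}\to Q$ along a sequence with $t\in J$ and $r\to 0$, then $Q\in V_0\cup\dots\cup V_p$. Write $Q=(Q_1,Q_2)$ and let
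$$C_{t,r}(u)=r^{2e}C(\delta_ru,t)/N_{t,r}^2.$$
By (\ref{twist}), $qC_{t,r}^2\to Q_2^4-Q_1^4$ uniformly on the unit ball. Hence the functions $C_{t,r}$ are uniformly bounded on a small closed ball where $q\neq 0$. By Taylor's theorem and the lower bound on $N_{t,r}$, they differ on the unit ball by $O(r)$ from polynomials of weight at most $2n$. These polynomials form a bounded sequence in a finite-dimensional space. A subsequence converges to a polynomial $C_\infty$ with $Q_2^4-Q_1^4=qC_\infty^2$, and the claim follows from Lemma \ref{finite}.

The unit spheres of $V_0,\dots,V_p$ are disjoint compact sets, say more than $2\eta$ apart. By the claim, there is $r_0>0$ such that $Q_{t,r}$ lies within $\eta$ of one of these spheres for all $(t,r)\in J\times(0,r_0]$. This parameter set is connected, so it is always the same sphere. Taking $t=t_0$, we see that it is the sphere of $V_0$. Now fix $t\in J$ and let $r\to 0$. Then $Q_{t,r}$ converges to the normalised $e$-initial form of $(A,B)(\cdot,t)$. By the claim once more, this form lies in $V_0$.

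(b) Let $t=t_0$. The initial form of $C$ is $\pm C_j$. Let $\alpha$ and $\beta$ be the terms of degree $m+1$ in the Taylor series of $A$ and $B$. The terms of degree $4m+1$ in (\ref{twist}) show that $qC_j$ divides $B_j^3\beta-A_j^3\alpha$. It also divides $B_j^4-A_j^4$, so it is coprime to $B_j$ and divides
$$A_j(B_j^3\beta-A_j^3\alpha)-\alpha(B_j^4-A_j^4)=B_j^3(A_j\beta-B_j\alpha).$$
Thus $qC_j$, which has degree $2m+2$, divides the form $A_j\beta-B_j\alpha$ of degree $2m+1$. The latter must vanish, which proves (b).
\end{proof}

We now define the variety. The image $G$ of $\K$ in $\C/\Lambda$ is a circle or a 2-torus. By Kronecker's theorem, there is $(\tau_0,\tau_1,\tau_2)\in G^3$ generating a dense subgroup. As $G^3$ is compact and connected, the positive odd multiples of this element accumulate everywhere in $G^3$. Set
$$w_i=\lsin\tau_i,\qquad \lambda_j=R_j(w_0),\qquad c_j=\big(w_1R_j(w_1),\,w_2R_j(w_2)\big).$$
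No $\tau_i$ is a torsion point, so $w_i$ and $R_j(w_i)=\lsin(j\tau_i)$ are nonzero elements of $\K$. In particular, $\lambda_j\neq 0$ and $B_j(\pm w_i,1)\neq 0$. Moreover, there is an open ball $\Omega$ centred at $0\in\K^2$ such that the sequence $(\lambda_j,c_j)$ accumulates at every point of $\{0\}\times\Omega$.

Take $\K^{16}$ with coordinates
$$x=(x_1,x_2),\quad u=(u_1,u_2),\quad \lambda,\quad A,B,C,\quad \tilde A,\tilde B,\tilde C,\quad F_0,\dots,F_4,$$
and let $X$ be the algebraic subset defined by the seven equations
\begin{align}
B^4-A^4&=(u_2^4-u_1^4)\,C^2, \label{X1}\\
\tilde B^4-\tilde A^4&=(u_2^8-u_1^4)\,\tilde C^2, \label{X2}\\
\lambda B-A&=(u_1-w_0u_2)F_0, \label{X3}\\
(\lambda x_i-u_i)u_2B-\lambda u_1A&=(u_1^2-w_i^2u_2^2)F_i,\qquad i=1,2, \label{X4}\\
\tilde A-A&=u_2F_3, \label{X5}\\
\tilde B-B^2&=u_1F_4. \label{X6}
\end{align}
We do not require varieties to be irreducible. By a {\it section} we mean a smooth local section of the projection $x:X\to\K^2$. Setting the other fourteen coordinates equal to $0$ gives the {\it zero section}. Along a section, all the coordinates are functions of $x$.

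A section defined near $c_j$ is {\it of type $j$} if it satisfies the following two conditions. The first makes $u$ a smooth coordinate system centred at $c_j$, and the second refers to these coordinates.
\begin{enumerate}
\item[(T1)] $\lambda(c_j)=\lambda_j$ and $u=\lambda_j(x-c_j)+O(|x-c_j|^2)$.
\item[(T2)] The 1-initial form of $(A,B)$ is $P_{j,1}$, and the 2-initial form of $(\tilde A,\tilde B)$ is $P_{j,2}$.
\end{enumerate}
The zero section is not of type $j$.

\begin{lemma}
\label{rigid}
Let $D$ be a neighbourhood of $c_j$, and let $h:D\times[0,1]\to X$ be a smooth map such that every $h_t=h(\cdot,t)$ is a section. If one $h_t$ is of type $j$, then they all are.
\end{lemma}

\begin{proof}
We show that the set of $t$ for which $h_t$ is of type $j$ is closed and open. Condition (T1) is closed. Where it holds, $(u,t)$ are local coordinates on $D\times[0,1]$, and (T2) prescribes finitely many Taylor coefficients in $u$, which depend continuously on $t$. Hence the set is closed.

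Suppose that $h_{t_0}$ is of type $j$. Use the coordinates $(u,t)$ near $(c_j,t_0)$, and fix $t$ close to $t_0$. By (\ref{X1}), (\ref{X2}), and Lemma \ref{stable}(a), the two initial forms at $u=0$ are $aP_{j,1}$ and $\tilde aP_{j,2}$ with $a,\tilde a\neq 0$. Restrict (\ref{X5}) to $u_2=0$ and compare the coefficients of $u_1^m$. Since $A_j(1,0)\neq 0$, we get $\tilde a=a$. Restrict (\ref{X6}) to $u_1=0$ and compare the coefficients of $u_2^{2m}$. Since $B_j(0,1)=1$, we get $\tilde a=a^2$. Thus $a=\tilde a=1$.

Lemma \ref{stable}(b) now applies at the parameter $t$. It shows that on each of the lines $u_1=\pm w_iu_2$, for small $u\neq 0$,
$$A/B=\pm R_j(w_i)+O(|u|^2).$$
On the line $u_1=w_0u_2$, equation (\ref{X3}) reads $\lambda=A/B$, so $\lambda=\lambda_j\neq 0$ at $u=0$. For $i=1,2$, equation (\ref{X4}) gives
$$x_i-u_i/\lambda=w_iR_j(w_i)+O(|u|^2)$$
on both of the lines $u_1=\pm w_iu_2$. These two $\K$-lines span $\K^2$ and the left-hand side is smooth, so the same estimate holds on a full neighbourhood of $u=0$. Therefore $x=c_j+u/\lambda_j+O(|u|^2)$. In particular, the point $u=0$ is $c_j$, and $h_t$ is of type $j$.
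\end{proof}

Although they are rigid, sections of type $j$ can be very close to the zero section.

\begin{lemma}
\label{small}
Let $U\subset\Omega$ be a nonempty open set, $k\in\N$, and $\delta>0$. There are $j$ with $c_j\in U$ and a smooth map $g:\K^2\to\K^{14}$, with compact support in $U$ and $\|g\|_{C^k}<\delta$, such that $x\mapsto(x,g(x))$ is a section of type $j$.
\end{lemma}

\begin{proof}
Fix a smooth real function $\theta$ with compact support in $U$ that equals 1 on an open ball $U'$. Choose $j$ with $m>k+1$ and $c_j\in U'$, and write $v=\lambda_j(x-c_j)$. Define
$$u=\theta v,\qquad\lambda=\theta\lambda_j.$$
We can choose $j$ so that $\lambda_j$ is arbitrarily small, and then these functions are arbitrarily small in the $C^k$-norm. Now keep $j$ fixed.

Let $\chi$ be a smooth real function with compact support in the unit ball of $\K^2$ that equals 1 near $0$, and let
$$\tilde\chi(v)=\frac{|v_1|^2\chi(v)+|v_2|^2\chi(v)^2}{|v|^2}.$$
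Then $\tilde\chi$ also equals 1 near $0$, and the functions $(\tilde\chi-\chi)/v_2$ and $(\tilde\chi-\chi^2)/v_1$ are smooth with compact support. For $\epsilon>0$, put $\chi_\epsilon=\chi(v/\epsilon)$, $\tilde\chi_\epsilon=\tilde\chi(v/\epsilon)$, and $\tilde v=(v_1,v_2^2)$, and define
\begin{align*}
(A,B,C)&=\big(\chi_\epsilon A_j(v),\ \chi_\epsilon B_j(v),\ \chi_\epsilon^2C_j(v)\big),\\
(\tilde A,\tilde B,\tilde C)&=\big(\tilde\chi_\epsilon A_j(\tilde v),\ \tilde\chi_\epsilon B_j(\tilde v),\ \tilde\chi_\epsilon^2C_j(\tilde v)\big).
\end{align*}
For small $\epsilon$, these functions are supported in $U'$, where $u=v$ and $\lambda=\lambda_j$. Hence (\ref{X1}) and (\ref{X2}) hold.

The left-hand sides of (\ref{X3}) and (\ref{X4}) are $\chi_\epsilon$ times the forms
$$\lambda_jB_j(v)-A_j(v)\qquad\text{and}\qquad \lambda_j\big(w_iR_j(w_i)v_2B_j(v)-v_1A_j(v)\big).$$
The first is divisible by $v_1-w_0v_2$. The second is divisible by $v_1^2-w_i^2v_2^2$, because $R_j$ is odd. This defines $F_0,F_1,F_2$. Next,
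\begin{align*}
\tilde A-A&=\chi_\epsilon\big(A_j(\tilde v)-A_j(v)\big)+(\tilde\chi_\epsilon-\chi_\epsilon)A_j(\tilde v),\\
\tilde B-B^2&=\chi_\epsilon^2\big(B_j(\tilde v)-B_j(v)^2\big)+(\tilde\chi_\epsilon-\chi_\epsilon^2)B_j(\tilde v).
\end{align*}
Both terms on the first line are smooth multiples of $v_2$, and both terms on the second are smooth multiples of $v_1$. This defines $F_3$ and $F_4$, and we have a section of type $j$.

Each of the eleven functions $A,\dots,F_4$ is a finite sum of terms $\epsilon^a\psi(v/\epsilon)$, where $a\geq m-1$ and $\psi$ is smooth, compactly supported, and independent of $\epsilon$. Its $C^k$-norm is therefore $O(\epsilon^{m-1-k})$, which tends to $0$ with $\epsilon$.
\end{proof}

Fix a smooth triangulation of $S^d$ with ordered vertices, one of them the south pole, and let $\zeta$ be its fundamental cycle. A smooth map $f:S^d\to X$ has a class $[f_*\zeta]\in H_d(s^\infty X)$. By the usual prism construction, the class is invariant under smooth homotopy, and it vanishes if $f$ is constant.

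\begin{theorem}
\label{main}
Let $W$ be a neighbourhood of the origin in $X$. There are continuum many smooth maps $S^d\to W$, all null-homotopic in $W$, whose classes in $H_d(s^\infty X)$ are linearly independent over $\mathbb Z$. None of them is smoothly homotopic in $X$ to a constant, and the natural maps
$$H_d(s^\infty X)\to H_d(X),\qquad \pi_d(s^\infty X,0)\to\pi_d(X,0)$$
have uncountable kernels.
\end{theorem}

\begin{proof}
The intersection of $X$ with a sufficiently small closed ball centred at the origin is homeomorphic to a cone (\cite{BCR}, Th.\ 9.3.6). So we may take $W=\{p\in X:|p|\leq 2\rho\}$, where $\rho>0$ is so small that $W$ is contractible and $\Omega$ contains the ball $|x|\leq\rho$.

Choose a compact nowhere dense set $Z$ of positive Lebesgue measure in the ball $|x|<\rho/2$. In this ball there are disjoint open balls $U_k$, $k\geq 1$, with labels $\ell(k)\in\N$, such that every open set that meets $Z$ contains a ball with any given label. To construct them, list the pairs consisting of a label and a member of a countable base for the topology that meets $Z$. For each pair in turn, choose a closed ball in the open set that misses $Z$ and the finitely many closed balls already chosen.

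Apply Lemma \ref{small} to $U_k$ to obtain $j_k$ and $g_k$ with $\|g_k\|_{C^k}<2^{-k}\rho$. For $I\subset\N$, the series
$$g_I=\sum_{\ell(k)\in I}g_k$$
converges with all its derivatives. At each point at most one term is nonzero, so $x\mapsto(x,g_I(x))$ is a section. Identify $S^d$ with the set of $(x,y)\in\K^2\times\R$ with $|x|^2+y^2=\rho^2$, and define $f_I:S^d\to W$ by
$$f_I(x,y)=\begin{cases}(x,g_I(x))&\text{if }y\geq 0,\\ (x,0)&\text{if }y\leq 0.\end{cases}$$
This map is smooth, since $g_I=0$ for $|x|\geq\rho/2$. It takes the south pole to the origin and is null-homotopic in $W$.

We detect these maps by counting sections of type $j$. Say that a point of $\K^2$ is {\it regular} for a smooth simplex $\sigma$ in $X$ if it is a regular value of the restriction of $x\circ\sigma$ to every closed face, including the whole simplex. Such a point is not in the image of any face of dimension less than $d$. Let $\sigma$ be a smooth $d$-simplex for which $c_j$ is regular. At each of the finitely many preimages of $c_j$, the map $x\circ\sigma$ has a local inverse, and composing it with $\sigma$ gives a section near $c_j$. Let $\nu_j(\sigma)$ be the number of these sections that are of type $j$, each counted with the sign of the Jacobian of $x\circ\sigma$. Extend $\nu_j$ linearly.

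If $\sigma$ is a smooth $(d+1)$-simplex for which $c_j$ is regular, then
\begin{equation}
\label{cocycle}
\nu_j(\partial\sigma)=0.
\end{equation}
Indeed, the preimage of a small ball $D$ centred at $c_j$ misses the faces of codimension 2. On this preimage, $x\circ\sigma$ is a proper submersion whose restriction to the boundary is also a submersion. By Ehresmann's theorem, it is a trivial bundle $D\times\Gamma\to D$, where $\Gamma$ is a compact 1-manifold with boundary. Each arc in $\Gamma$ gives a smooth family of sections over $D$. By Lemma \ref{rigid}, either both of its ends are of type $j$ or neither is. The two ends have opposite signs in $\partial\sigma$, as in the proof of the homotopy invariance of the degree. This proves (\ref{cocycle}).

Now suppose that a finite integral combination $\sum a_I(f_I)_*\zeta$ is the boundary of a smooth chain $b$. Consider the points of $\K^2$ that fail to be regular for some simplex of $b$ or of one of the cycles $(f_I)_*\zeta$ involved. They form a compact set, which has measure zero by Sard's theorem. Its complement is open and meets $Z$. Given $\ell\in\N$, the complement therefore contains a ball $U_k$ with $\ell(k)=\ell$. Let $j=j_k$.

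The point $c_j\in U_k$ has two preimages in $S^d$. At the lower one, $f_I$ gives the zero section. At the upper one, it gives a section of type $j$ if $\ell\in I$, and the zero section otherwise. By (\ref{cocycle}),
$$0=\nu_j(\partial b)=\pm\sum_{I\ni\ell}a_I.$$
This holds for every $\ell$. So the classes of the maps $f_I$ are linearly independent whenever the indicator functions of the sets $I$ are. To get continuum many such sets, identify $\N$ with $\mathbb Q$ and take the sets $\mathbb Q\cap(-\infty,r)$, $r\in\R$.

Finally, by means of the triangulation, each $f_I$ defines an element of the kernel of $\pi_d(s^\infty X,0)\to\pi_d(X,0)$ whose Hurewicz image is $[(f_I)_*\zeta]$.
\end{proof}

In particular, the compact contractible semialgebraic set $W$ in the proof has uncountable smooth homology. Our cycles come from smooth maps on spheres and we have allowed the widest class of smooth chains, so the conclusion persists if simplices are required to extend smoothly into $X$, as is common in diffeology.

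The proof also applies to the projective variety obtained by closing $X$ in $\mathbb P^2\times\mathbb P^{14}$, with $x$ taking values in $\mathbb P^2$. Comparing orders of vanishing in (\ref{X1})--(\ref{X6}) shows that all sections of type $j$ take the same value at $c_j$. A limit of them therefore still maps a neighbourhood of $c_j$ into $X$, and Lemma \ref{rigid} remains valid.

We do not know whether smooth simplices can give the wrong fundamental group of a variety, or whether there is an example with isolated singularities.

\section{Analytic simplices}

\noindent
The proof of Theorem \ref{main} depends on cut-off functions, and nothing like it can happen with analytic simplices. We show that $s^\omega Y\hookrightarrow sY$ is a weak equivalence, first for manifolds, then for polyhedra, and then for subanalytic sets. The components of a manifold may have different dimensions.

Let $M$ be a compact real analytic manifold. It embeds analytically in some $\R^N$ \cite{Grauert}, and there is an analytic retraction $r$ of a neighbourhood onto $M$. We compare the two singular sets by interpolation on the union of the faces, as L\'arusson does for holomorphic simplices in Oka manifolds (\cite{Larusson}, Th.\ 1). The property we need is that a continuous simplex $\sigma:T_n\to M$, $n\geq 1$, with analytic faces is homotopic, relative to its boundary, to an analytic simplex.

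To prove it, let $t_0,\dots,t_n$ be the barycentric coordinates. Suppose that an analytic map $a:T_n\to\R^N$ agrees with $\sigma$ on the faces $t_0=0,\dots,t_{i-1}=0$. On the face $t_i=0$, we then have $\sigma-a=t_0\cdots t_{i-1}b$ with $b$ analytic. Extend $b$ by an affine retraction of $T_n$ onto this face, and add $t_0\cdots t_{i-1}b$ to $a$. By induction we obtain an analytic map $a$ that agrees with $\sigma$ on the whole boundary. By the Weierstrass approximation theorem, $\sigma-a$ is a uniform limit of maps $t_0\cdots t_np$ with $p$ polynomial. For a close enough approximation, $r\circ(a+t_0\cdots t_np)$ is the desired simplex, and the homotopy is $r$ applied to the linear one.

Now use this property and the homotopy extension property inductively over the nondegenerate simplices of $sM$. We obtain homotopies from all simplices to analytic ones that are compatible with faces and degeneracies and are constant for analytic simplices. Hence $s^\omega M\hookrightarrow sM$ is a weak equivalence.

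Next let $K$ be a finite ordered simplicial complex, with realisation $|K|$ a union of faces of a standard simplex. An analytic simplex in $|K|$ lies in a single face, because each of its coordinates is either identically zero or nonzero on a dense open set. Thus $s^\omega|K|$ is the union of the simplicial sets $s^\omega F$ over the faces $F$ of $|K|$, and these intersect as the faces do. Each $s^\omega F$ is contractible, by the linear contraction of $F$. By induction on the number of faces, $K\hookrightarrow s^\omega|K|$ is a weak equivalence, and so is $s^\omega|K|\hookrightarrow s|K|$.

For the general case we need two known results. The first is Hironaka's uniformisation theorem: a compact subanalytic subset of a real analytic manifold is the image of a compact real analytic manifold by an analytic map (\cite{BM}, Th.\ 0.1).

The second is proper descent. For a simplicial space $M_\bullet$ over a space $Y$, let $L_0M=Y$, $L_1M=M_0\times_YM_0$, and, for $n\geq 2$,
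$$L_nM=\{(p_0,\dots,p_n)\in M_{n-1}^{n+1}: d_ip_k=d_{k-1}p_i\text{ for }i<k\}.$$
Call $M_\bullet$ a {\it hypercover} of $Y$ if all the natural maps $M_n\to L_nM$ are surjective. Write $sM_\bullet$ for the diagonal of the bisimplicial set $n\mapsto sM_n$. If $M_\bullet$ is a hypercover and $Y$ and all the spaces $M_n$ are compact and triangulable, then $sM_\bullet\to sY$ is a weak equivalence (\cite{Blanc}, Sec.\ 3.4, which rests on cohomological descent as in \cite{Deligne}, Sec.\ 5.3).

Let $Y\subset\R^N$ be compact and subanalytic, and hence triangulable. It has a hypercover $M_\bullet$ by compact analytic manifolds and analytic maps, constructed as in \cite{Deligne}, Sec.\ 6.2. Namely, once the levels below $n$ are chosen, $L_nM$ is compact and subanalytic. We let $M_n$ be the disjoint union of a uniformisation of $L_nM$ and the copies of components of earlier levels required by the degeneracies. Define $s^\omega M_\bullet$ in the same way as $sM_\bullet$. By the case of manifolds and proper descent, the composition
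\begin{equation}
\label{composition}
s^\omega M_\bullet\to s^\omega Y\hookrightarrow sY
\end{equation}
is a weak equivalence.

By simplicial approximation, a free homotopy class of maps from a sphere to the realisation of $s^\omega Y$ is represented by a simplicial map $K\to s^\omega Y$, where $K$ is a finite ordered triangulation of the sphere. This is a map $|K|\to Y$ that is analytic on each face, so it induces an extension $s^\omega|K|\to s^\omega Y$. Construct a hypercover $N_\bullet$ of $|K|$ by compact analytic manifolds, together with an analytic map $N_\bullet\to M_\bullet$ over $|K|\to Y$. This is done as before, except that at level $n$ we uniformise $L_nN\times_{L_nM}M_n$, which surjects onto $L_nN$. We get a commuting square
$$\begin{CD}
s^\omega N_\bullet @>>> s^\omega M_\bullet\\
@VVV @VVV\\
s^\omega|K| @>>> s^\omega Y.
\end{CD}$$
The left arrow is a weak equivalence, by proper descent and the two cases already treated. So every map from a sphere to $s^\omega Y$ factors through $s^\omega M_\bullet$ up to free homotopy. Since (\ref{composition}) is a weak equivalence, it follows that $s^\omega Y\hookrightarrow sY$ is bijective on path components and on all homotopy groups.

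Finally, every compact subset of a locally closed subanalytic set $Y$ lies in a compact subanalytic subset of $Y$, namely the intersection of $Y$ with a finite union of small closed balls. The result therefore passes to $Y$ by taking a directed union.

Combining this with Theorem \ref{main}, we have proved the following.

\begin{theorem}
Let $Y$ be a locally closed subanalytic subset of $\R^N$, for example a real or complex affine variety.
\begin{enumerate}
\item The inclusion $s^\omega Y\hookrightarrow sY$ is a weak equivalence.
\item The inclusion $s^\infty Y\hookrightarrow sY$ induces split surjections on all homotopy and homology groups. Their kernels can be uncountable, in degree $2$ for a real affine variety and in degree $4$ for a complex affine variety.
\end{enumerate}
\end{theorem}

\end{document}
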